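\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem*{question}{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}

\begin{document}

\title{Radial limits of mock theta functions via Gauss sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rhoades asked for explicit modular forms which cancel the singularities of the
universal mock theta function $g_2$ at roots of unity, and for finite formulas
for the limits which remain. We give a short, elementary proof of the theorem of
Bringmann and Rolen answering this question. Three theta quotients suffice for
all roots of unity, and the limits are computed from a Gauss sum and a Riemann
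sum.
\end{abstract}
\maketitle

\section{Introduction}

This paper gives a new proof of the theorem of Bringmann and Rolen \cite{BR} on
the behavior of mock theta functions at roots of unity. The proof also shortens
the list of modular forms involved, and it repairs a case in which the explicit
formulas of \cite{BR} fail.

The subject begins with Ramanujan's last letter to Hardy \cite{Letters}. For
$0<|q|<1$, write $(z)_n:=(z;q)_n:=\prod_{r=0}^{n-1}(1-zq^r)$. Ramanujan claimed
that
\[
\sum_{n\ge0}\frac{q^{n^2}}{(-q)_n^2}-(-1)^k\frac{(q)_\infty}{(-q)_\infty^2}
\]
stays bounded as $q$ tends radially to a root of unity of order $2k$. Folsom,
Ono, and Rhoades \cite{FOR} evaluated the limit as a finite sum. Zudilin
\cite{Zudilin} gave an elementary proof of their formula using a bilateral
series, and bilateral series have since been the main tool for such results (see
\cite{BKLMR,JL,Mortenson}, and \cite{Mortenson26} for a recent account).

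The general problem is phrased in terms of the universal mock theta function of
Gordon and McIntosh \cite{GM},
\begin{equation}\label{g2}
g_2(x;q):=\sum_{n\ge0}U_n(x;q),\qquad
U_n(x;q):=\frac{(-q)_nq^{\frac{n(n+1)}2}}{(x)_{n+1}(q/x)_{n+1}}.
\end{equation}
We write $\zeta_k^h:=e^{2\pi ih/k}$.

\begin{question}[Rhoades \cite{Rhoades}, Question 3.4]
Is there a uniform, explicit choice of modular forms $f_{a,b,A,B,h,k}$ for which
the radial limits
\[
Q_{a,b,A,B,h,k}:=\lim_{q\to\zeta_k^h}
\left(g_2\left(\zeta_b^aq^A;q^B\right)-f_{a,b,A,B,h,k}(q)\right)
\]
exist and are given by finite formulas?
\end{question}

\noindent{\it Two conventions.}

\noindent 1) As in \cite{BR}, we call $f$ a modular form if $q^\mu f(q^\nu)$ is
a weakly holomorphic modular form on a congruence subgroup for some rational
$\mu$ and $\nu>0$.

\smallskip
\noindent 2) We allow all $a,A,h\in\Z$ and $b,B,k\in\N$, except that we do not
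allow $b\mid a$ and $B\mid A$ to hold together. In that case
$g_2(\zeta_b^aq^A;q^B)$ is undefined.
\smallskip

To state the answer, let $j(z;q):=(z)_\infty(q/z)_\infty(q)_\infty$ and
\[
F(x,u;q):=\frac{(q^2;q^2)_\infty^3\,j(u/x;q)}{j(x;q)\,j(u;q^2)\,j(qx^2/u;q^2)}.
\]
Our three theta quotients are
\[
F_1(x;q):=F(x,q;q),\quad F_2(x;q):=F(x,-q;q),\quad F_4(x;q):=F(x,-1;q).
\]
Throughout, we put
\[
\xi:=\zeta_k^{hB},\qquad \omega:=\zeta_b^a\zeta_k^{hA},\qquad \alpha:=\frac AB.
\]
We let $k'$ be the order of $\xi$ and $N$ the order of $\xi^2$, and we set
$\lambda:=(\xi\omega^2)^N$.

\begin{theorem}\label{main}
If $\lambda=-1$, let $d=\gcd(k',4)$. Otherwise, let $d$ be either of the two
elements of $\{1,2,4\}$ different from $\gcd(k',4)$. Then
\[
f_{a,b,A,B,h,k}(q):=F_d\left(\zeta_b^aq^A;q^B\right)
\]
is a well-defined modular form of weight $1/2$, and
\[
Q_{a,b,A,B,h,k}=
\begin{cases}
\displaystyle-\frac{\lambda}{1+\lambda}\sum_{r=0}^{N-1}(-1)^r\omega^{-2r-1}\xi^{-r^2}
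&\text{if }\lambda\ne-1,\\[3ex]
\displaystyle\sum_{r=0}^{N-1}\left(\frac{r+\alpha}N-\frac12\right)
(-1)^r\omega^{-2r-1}\xi^{-r^2}&\text{if }\lambda=-1.
\end{cases}
\]
\end{theorem}

\begin{remark}
This is an explicit form of Theorem 1.1 of \cite{BR}. It includes Rhoades'
conjecture that finitely many forms suffice for fixed $a,b,A,B$. We need three
forms in all, while \cite{BR} uses three together with the zero form.
\end{remark}

The proof in \cite{BR} rests on Mortenson's bilateral summation
\cite{Mortenson}, which brings in a second universal mock theta function $g_3$.
It counts the zeros and poles of two hypergeometric series, estimates the $g_3$
term by modular transformations, and reaches the remaining roots of unity through
identities of Kang \cite{Kang} and Zwegers \cite{Zwegers}.

We keep only the last ingredient, in the form of a single identity which we
prove. It says that $g_2(x;q)-F(x,u;q)$ is an Appell sum, that is, an average of
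simple fractions weighted by the terms of a theta series. We choose $u$ so that
the weights become periodic at the given root of unity, with a nonzero Gauss sum.
The average over $\Z$ then tends to an average over $\Z/N\Z$.

Bringmann and Rolen asked in Section 6.2 of \cite{BR} whether the modular forms
could be found directly from the asymptotics of Appell sums, and our proof does
this. Two of its steps have close precedents. Zudilin \cite[Section 4]{Zudilin}
split Appell sums into residue classes to find their leading terms. Jang and
L\"obrich \cite{JL} chose the free parameter of an Appell sum so as to remove a
term from a bilateral identity for $g_3$. The shape of our constants is also
familiar. Such sums are limiting values of partial theta functions \cite{LZ}, a
description of the constants by $L$-values is noted in \cite[Section 6.2]{BR},
and an analogue of our first formula for $g_3$ occurs in a conjecture in
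\cite[Section 2]{JL}.

Section 2 proves the identity for $g_2$, and Section 3 finds the limit of the
Appell sum. Theorem \ref{main} follows in Section 4. Section 5, which is not
needed for the proof, recovers the formulas of \cite{BR} for $\lambda\neq-1$ and
shows by an example that they must be changed for $\lambda=-1$.

\section{Preliminaries}

\subsection{Theta functions}\label{thetasec}
Jacobi's triple product identity states that
\[
j(z;q)=\sum_{n\in\Z}(-z)^nq^{\frac{n(n-1)}2}.
\]
The product shows that $j(z;q)$ has simple zeros at $z\in q^\Z$ and no others,
that $j(z;q)\sim(1-z)(q)_\infty^3$ as $z\to1$, and that
\begin{gather}
j(q/z;q)=j(z;q),\qquad j(qz;q)=-z^{-1}j(z;q),\label{shift}\\
j(z;q^2)\,j(q/z;q^2)=\frac{(q^2;q^2)_\infty^2}{(q)_\infty}\,j(z;q).\label{split}
\end{gather}

Let $\zeta$ be a root of unity, $r\in\Z$, and $s\in\N$. Up to a constant and a
power of $q$, the function $j(\zeta q^r;q^s)$ is a theta constant with rational
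characteristics, so it is a modular form of weight $1/2$ (see
\cite[Chapter I]{Mumford}). This covers $(q^s;q^s)_\infty=j(q^s;q^{3s})$. By the
product, such a function is either identically zero or has no zeros in $0<|q|<1$.
Hence $F_d(\zeta_b^aq^A;q^B)$ is a modular form of weight $1/2$ provided that its
denominator is not identically zero.

\subsection{A formula for $g_2$}
We use one more classical fact, the limiting case \cite[(II.5)]{GR} of the
$q$-Gauss sum:
\begin{equation}\label{qgauss}
\sum_{n\ge0}\frac{(z)_n\,q^{\frac{n(n-1)}2}}{(q)_n(c)_n}\left(-\frac cz\right)^n
=\frac{(c/z)_\infty}{(c)_\infty}.
\end{equation}
For $u,v\in\C^\times\setminus q^{2\Z}$, define the Appell sum
\[
S(u,v;q):=\frac1{j(u;q^2)}\sum_{n\in\Z}\frac{(-u)^nq^{n(n-1)}}{1-q^{2n}/v}.
\]
The next lemma is known. It is equivalent to \cite[Theorem 1.1]{Kang} combined
with \cite[Proposition 1.4]{Zwegers} (see also \cite{HM}). We prove it by the
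usual comparison of functional equations and residues.

\begin{lemma}\label{identity}
If $uv=qx^2\neq0$, $x\notin q^\Z$, and $u,v\notin q^{2\Z}$, then
$F(x,u;q)=F(x,v;q)$ and
\[
g_2(x;q)-F(x,u;q)=-\frac1xS(u,v;q).
\]
\end{lemma}

\begin{proof}
The first claim follows from \eqref{shift}, since $(u/x)(v/x)=q$. For the second,
we may assume by continuity that $u\notin q^\Z$. Fix $q$ and $u$, put
$v=qx^2/u$, and regard $g_2$, $F$, and $S$ as meromorphic functions of
$x\in\C^\times$. We show that $D:=g_2-F+S/x$ is zero.

Both $g_2$ and $-S/x$ satisfy
\begin{equation}\label{feq}
R(qx)+x^2R(x)=-x.
\end{equation}
For $g_2$, this comes from summing the identity
\begin{equation}\label{telescope}
U_n(qx;q)+x^2U_n(x;q)=V_{n+1}-V_n,\qquad
V_n:=\frac{x(-q)_nq^{\frac{n(n+1)}2}}{(qx)_n(q/x)_n},
\end{equation}
in which both sides equal
\[
\frac{(-q)_nq^{\frac{n(n+1)}2}\left(q^{n+1}(1+x+x^2)-x\right)}{(qx)_{n+1}(q/x)_{n+1}}.
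\]
For $-S/x$, it follows from $S(u,q^2v;q)=uv(1-S(u,v;q))$, which is obtained by
shifting $n$ to $n+1$. By \eqref{shift}, replacing $x$ by $qx$ multiplies $F$ by
$-x^2$. Therefore
\begin{equation}\label{homog}
D(qx)=-x^2D(x).
\end{equation}

The poles of $D$ are at most simple, and they lie where $x\in q^\Z$ or
$v\in q^{2\Z}$. These conditions exclude each other, and by \eqref{homog} it is
enough to examine $x=1$ and $v=1$. As $x\to1$, we have
\[
(1-x)g_2\to\sum_{n\ge0}\frac{(-q)_nq^{\frac{n(n+1)}2}}{(q)_n(q)_{n+1}}
=\frac{(-q)_\infty}{(q)_\infty}
\]
by \eqref{qgauss} with $z=-q$ and $c=q^2$. By \eqref{split}, $(1-x)F$ has the
same limit. At $v=1$ we have $u/x=qx$, so $(1-v)F$ and $(1-v)S/x$ both tend to
$-1/(x\,j(u;q^2))$.

Thus $D$ is holomorphic on $\C^\times$, say $D(x)=\sum_{n\in\Z}\delta_nx^n$, and
\eqref{homog} reads $\delta_n=-q^{-n}\delta_{n-2}$. Since $\delta_n\to0$ as
$n\to+\infty$, every $\delta_n$ vanishes.
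\end{proof}

\section{Analysis of the Appell sum at a root of unity}

We parametrize the radius by $q=\zeta_k^he^{-t/B}$, and all limits are now taken
as $t\to0^+$. The two arguments of $g_2$ become
\[
x:=\zeta_b^aq^A=\omega e^{-\alpha t},\qquad p:=q^B=\xi e^{-t},
\]
and $x\notin p^\Z$ by our second convention. In this section we consider a
factorization $px^2=uv$ of the form
\begin{equation}\label{uv}
u=u_0e^{-(1+2\alpha-\gamma)t},\qquad v=v_0e^{-\gamma t},\qquad u_0^N=-1,
\end{equation}
where $\gamma\in\R$ and $u_0v_0=\xi\omega^2$. The values at $t=0$ of the
quantities in $S(u,v;p)$ are
\[
c_n:=(-u_0)^n\xi^{n(n-1)},\qquad y_n:=\xi^{2n}/v_0.
\]
We first record the facts we need about the Gauss sum $G:=\sum_{n=0}^{N-1}c_n$.

\begin{lemma}\label{gauss}
The sequences $c_n$ and $y_n$ have period $N$, we have $G\ne0$, and for $r\in\Z$,
\[
\frac1G\sum_{n=0}^{N-1}c_ny_n^r=(-1)^r\omega^{-2r}\xi^{-r^2}.
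\]
\end{lemma}

\begin{proof}
The product of all $N$-th roots of unity is $\xi^{N(N-1)}=(-1)^{N-1}$, so
$c_N=1$. Periodicity follows from $\xi^{2N}=1$ and $c_{n+r}=c_nc_r\xi^{2nr}$.
Summing the last relation over $n$ gives
\[
\sum_{n=0}^{N-1}c_n\xi^{2nr}=G/c_r.
\]
The left sides for $0\le r<N$ add up to $Nc_0=N$, so $G\ne0$. Now divide by
$Gv_0^r$ and use $u_0v_0=\xi\omega^2$.
\end{proof}

The only estimate in the proof is the following one.

\begin{lemma}\label{riemann}
Let $\phi\colon\R\to\C$ be continuous with $\phi(s)\ll e^{C|s|}$ for some $C>0$.
For $c\in\R$ and $M>0$, we have
\[
\sqrt t\sum_{m\in c+2M\Z}e^{-\frac{tm^2}4}\phi(tm)\to\frac{\sqrt\pi}M\phi(0).
\]
\end{lemma}

\begin{proof}
Consider the step function of $z\in\R$ which equals $e^{-tm^2/4}\phi(tm)$ for
$m\sqrt t\le z<(m+2M)\sqrt t$. Its integral is $2M$ times the left side. It tends
pointwise to $\phi(0)e^{-z^2/4}$ and is $\ll e^{-z^2/8}$ uniformly for $t\le1$,
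so dominated convergence applies.
\end{proof}

We can now pass to the limit in $S$. Put
\[
\rho(y):=\frac1{1-y}\quad(y\ne1),\qquad\rho(1):=\frac12-\alpha.
\]

\begin{proposition}\label{limit}
Assume \eqref{uv}, and suppose that $v_0^N\ne1$ or $v\in\{p,-p,-1\}$. Then
$u,v\notin p^{2\Z}$ for all $t>0$, and
\[
S(u,v;p)\to\frac1G\sum_{n=0}^{N-1}c_n\rho(y_n).
\]
\end{proposition}

\begin{proof}
Every element of $p^{2\Z}$ has a positive $N$-th power, and none of $p,-p,-1$
lies in $p^{2\Z}$. This gives the first claim.

Write $m=2n-\gamma$. Then $p^{2n}/v=y_ne^{-tm}$, and
\[
(-u)^np^{n(n-1)}=c_n\,e^{-\frac{tm^2}4-\alpha tm}\,
e^{t\left(\frac{\gamma^2}4-\alpha\gamma\right)}.
\]
The last factor does not depend on $n$, so
\begin{equation}\label{ratio}
S(u,v;p)=\frac{\sqrt t\sum_{n\in\Z}c_ne^{-tm^2/4}\phi_n(tm)}
{\sqrt t\sum_{n\in\Z}c_ne^{-tm^2/4}e^{-\alpha tm}},\qquad
\phi_n(s):=\frac{e^{-\alpha s}}{1-y_ne^{-s}}.
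\end{equation}
We split both sums according to $n$ modulo $N$ and use Lemma \ref{riemann} with
$M=N$. The denominator tends to $\sqrt\pi\,G/N\neq0$. It remains to show that the
class of $n$ contributes $\sqrt\pi\,c_n\rho(y_n)/N$ to the limit of the
numerator.

If $y_n\ne1$, then the ray $\{y_ne^{-s}:s\in\R\}$ has positive distance from $1$.
Lemma \ref{riemann} therefore applies to $\phi_n$, and $\phi_n(0)=\rho(y_n)$.

If $y_n=1$, then $v_0^N=1$, so $v\in\{p,-p,-1\}$. Thus $\gamma\in\{0,1\}$ and
$v_0^2=\xi^{2\gamma}$. The integers $n$ with $y_n=1$ form a single class modulo
$N$. The map $n\mapsto\gamma-n$ preserves this class, because it inverts $y_n$,
and it sends $m$ to $-m$. In the sum over the class, we may therefore replace
$\phi_n$ by its even part
\[
\frac{\phi_n(s)+\phi_n(-s)}2
=\frac{\sinh\left(\left(\frac12-\alpha\right)s\right)}{2\sinh(s/2)}.
\]
This extends continuously to $s=0$ with value $\frac12-\alpha=\rho(1)$, and Lemma
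\ref{riemann} applies again.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $w_1:=p$, $w_2:=-p$, and $w_4:=-1$, so that $F_d(x;p)=F(x,w_d;p)$. At $t=0$,
the powers $w_d^N$ take the following values.
\[
\begin{array}{c|c|ccc}
\gcd(k',4)&N&w_1^N&w_2^N&w_4^N\\\hline
1&k'&+1&-1&-1\\
2&k'/2&-1&+1&-1\\
4&k'/2&-1&-1&+1
\end{array}
\]
The sign is $+1$ exactly when $d=\gcd(k',4)$. Let $d$ be as in the theorem. We
factor $px^2=uv$ as follows, noting that $u_0^Nv_0^N=\lambda$.
\begin{enumerate}
\item[(i)] If $\lambda\ne-1$, take $u=w_d$. Then $u_0^N=-1$ and
$v_0^N=-\lambda\ne1$.
\item[(ii)] If $\lambda=-1$, take $v=w_d$. Then $v_0^N=1$ and $u_0^N=-1$.
\end{enumerate}
Proposition \ref{limit} applies in both cases. In particular
$u,v\notin p^{2\Z}$, so the denominator of $F_d(x;p)$ is nonzero, and $F_d(x;p)$
is a modular form of weight $1/2$ by Section \ref{thetasec}. Lemma
\ref{identity} gives $F_d(x;p)=F(x,u;p)$ in both cases, and hence
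\begin{equation}\label{average}
g_2(x;p)-F_d(x;p)=-\frac1xS(u,v;p)\to-\frac1{\omega G}\sum_{n=0}^{N-1}c_n\rho(y_n).
\end{equation}

This is already a finite formula. To bring it into the stated form, we write
$\rho(y_n)$ as a polynomial in $y_n$. In case (i), we have $y_n^N=-1/\lambda$, so
\[
\rho(y_n)=\frac\lambda{1+\lambda}\sum_{r=0}^{N-1}y_n^r.
\]
In case (ii), we have $y_n^N=1$ and
\[
\rho(y_n)=\sum_{r=0}^{N-1}\left(\frac12-\frac{r+\alpha}N\right)y_n^r.
\]
Indeed, the right side is $\frac12-\alpha$ if $y_n=1$, and otherwise
$\sum_ry_n^r=0$ and $\sum_rry_n^r=N/(y_n-1)$. Inserting these expressions in
\eqref{average} and applying Lemma \ref{gauss} proves the theorem. \qed

\section{Comparison, examples, and concluding remarks}

\subsection{The formulas of Bringmann and Rolen}
For $\lambda\ne-1$, the explicit statements in \cite{BR} follow from Theorem
\ref{main}. We first put their modular forms in our notation. The form called $t$
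in \cite{BR} is $g_2(x;q)-ig_2(ix;-q)$. By Lemma \ref{identity} with $u=-q$, it
equals $F_2(x;q)-iF_1(ix;-q)$. The form called $T$ is $F_1+H-E$, where
\[
H(x;q):=\frac{j(-q;q^2)^2j(-x^2;q^2)}{2x\,j(x^2;q^2)j(-qx^2;q^2)},\qquad
E(x;q):=\frac{j(q^2;q^4)^2j(x;q)}{2x\,j(-x;q)j(-qx^2;q^2)}.
\]
Both $H$ and $F_4-F_1=\left(S(-1,-qx^2;q)-S(q,x^2;q)\right)/x$ satisfy
\eqref{homog}. Their residues at $x^2=1$ and $x^2=-1/q$ agree, because
$j(-1;q^2)j(q;q^2)j(-q;q^2)=2(q^2;q^2)_\infty^3$. As in Lemma \ref{identity},
they are equal, so $T=F_4-E$.

The three parts below correspond to Proposition 5.2, Proposition 5.3 (ii), and
the case of odd $k'$ in Proposition 5.1 of \cite{BR}. We write
$P:=U_0+\dots+U_{N-1}$.

\begin{proposition}\label{compare}
Suppose that $\lambda\ne-1$.
\begin{enumerate}
\item[(i)] If $k'$ is even, then $g_2(x;p)\to P(\omega;\xi)$.
\item[(ii)] If $k'$ is odd, then
$g_2(x;p)-F_2(x;p)+iF_1(ix;-p)\to iP(i\omega;-\xi)$.
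\item[(iii)] If $k'$ is odd and $\omega^{k'}=1$, then
\[
g_2(x;p)-T(x;p)\to-\frac12\sum_{n=0}^{k'-1}\ell_n(\omega),\qquad
\ell_n(z):=\frac{\xi^n(z;\xi)_n(\xi/z;\xi)_n}{(-\xi;\xi)_n}.
\]
\end{enumerate}
Each of these limits equals the constant in Theorem \ref{main}.
\end{proposition}

\begin{proof}
We begin with the constants. Let $Q(\omega;\xi)$ be the first expression in
Theorem \ref{main}, viewed as a rational function of $\omega$. Shifting $r$ shows
that it solves \eqref{feq} with $q=\xi$. Iterating $k'$ times, the difference $D$
of two solutions satisfies $D(z)=(-z^2)^{k'}D(z)$. So the solution is unique
among rational functions. For odd $k'$, it is also unique among functions on the
$k'$-th roots of unity.

If $k'$ is even, then $V_N$ vanishes at $q=\xi$. By \eqref{telescope},
$P(z;\xi)$ is a solution, and it is regular at $\omega$ because
$\omega^{k'}=-\lambda\ne1$. Hence $Q(\omega;\xi)=P(\omega;\xi)$. If $k'$ is odd,
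then $-\xi$ has even order, and so
$Q(\omega;\xi)=iQ(i\omega;-\xi)=iP(i\omega;-\xi)$. For (iii), induction on $M$
gives
\[
\sum_{n=0}^M\left(\ell_n(\xi z)+z^2\ell_n(z)\right)
=2z+(1-z)\frac{(z;\xi)_{M+1}(\xi/z;\xi)_M}{(-\xi;\xi)_M}.
\]
The last term vanishes for $M=k'-1$ and $z^{k'}=1$, so uniqueness applies again.

By Theorem \ref{main} with $d=1,2,4$ respectively, it remains to show that
$F_1(x;p)$, $F_1(ix;-p)$, and $E(x;p)$ tend to $0$ in the three cases. The second
claim is the first one applied to $(ix,-p)$. We saw below \eqref{ratio} that
\begin{equation}\label{size}
|j(u;p^2)|\asymp t^{-\frac12}\qquad\text{if }u_0^N=-1.
\end{equation}
Multiplying Lemma \ref{identity} by $j(u;q^2)$ and letting $u\to1$ expands
$(q^2;q^2)_\infty^3/j(v;q^2)$ in partial fractions. With $x^2$ in place of $v$,
this gives
\[
F_1(x;p)=-\frac1{j(p;p^2)}\sum_{n\in\Z}\frac{(-1)^np^{n(n-1)}}{1-p^{2n}/x^2}.
\]
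In case (i), no denominator in the sum vanishes at $t=0$, and
$(-1)^n\xi^{n(n-1)}$ changes sign under $n\mapsto n+N$. By Lemma \ref{riemann}
with $M=2N$, the sum is $o(t^{-1/2})$, so $F_1(x;p)\to0$ by \eqref{size}.

In case (iii), $j(p^2;p^4)=\sum_n(-1)^n\xi^{2n^2}e^{-2tn^2}$ is bounded by
partial summation, and trivially $j(x;p)\ll t^{-1/2}$. By \eqref{size}, applied
to $p$ and to $p^{1/2}$, both theta functions in the denominator of $E$ have size
$\asymp t^{-1/2}$. Thus $E(x;p)\ll t^{1/2}$.
\end{proof}

\subsection{Examples}
First take the second order mock theta function $g_2(q;q^2)$, which is treated in
Section 6.1 of \cite{BR}. Let $\zeta$ be a root of unity of order $k$. Then
$N=k/\gcd(k,4)$ and $\lambda=1$. With $J_s:=(q^s;q^s)_\infty$, we may take
\[
f=F_1(q;q^2)=\frac{J_4^5}{J_2^4}\quad\text{if }4\mid k,\qquad
f=F_2(q;q^2)=\frac{J_2^{10}J_8^4}{J_1^4J_4^9}\quad\text{if }4\nmid k.
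\]
A single formula then holds at every root of unity:
\[
\lim_{q\to\zeta}\left(g_2(q;q^2)-f(q)\right)
=-\frac12\sum_{r=0}^{N-1}(-1)^r\zeta^{-2r^2-2r-1}.
\]

Next take $g_2(-q;q^3)$ as $q\to-1$. Here $x=e^{-t/3}$, $p=-e^{-t}$, $k'=2$,
$N=1$, and $\lambda=-1$, so Theorem \ref{main} gives
\[
g_2(x;p)-F_2(x;p)\to-\frac16.
\]
Proposition 5.1 of \cite{BR} subtracts $T(x;p)$ here instead. For real $\beta$,
Poisson summation gives
\[
j(e^{-\beta t};e^{-t})\sim2\sin(\pi\beta)\sqrt{\frac{2\pi}t}\,e^{-\frac{\pi^2}{2t}}
\quad(\beta\notin\Z),\qquad
j(-e^{-\beta t};e^{-t})\sim\sqrt{\frac{2\pi}t}.
\]
Together with \eqref{split}, this shows that
\[
F_2(x;p)\sim\frac{\sqrt3}2\sqrt{\frac\pi t},\qquad
F_4(x;p)\sim\sqrt3\sqrt{\frac\pi t},\qquad
E(x;p)\sim\frac1{\sqrt3}\sqrt{\frac\pi t}.
\]
Hence $g_2(x;p)-T(x;p)\sim-\sqrt{\pi/(12t)}$, which is unbounded. So that
proposition, as stated in the arXiv version, can fail when $k'$ is even. The
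second case of Theorem \ref{main} replaces it there, and Theorem 1.1 of \cite{BR}
holds as stated.

\subsection{Concluding remarks and a question}
The proof uses the particular values $p,-p,-1$ for two reasons. Their $N$-th
powers at $t=0$ always include both signs, and each of them places the poles in
\eqref{ratio} symmetrically about $m=0$. If $a,b,A,B$ are such that $\lambda=-1$
never occurs, as in the first example, then $F_1$ and $F_2$ already suffice.

\begin{question}
For arbitrary $a,b,A,B$, can the three forms in Theorem \ref{main} be replaced by
two explicit theta quotients?
\end{question}

\end{document}
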